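\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\alg}{\mathrm{alg}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{Rk}[thm]{Remark}

\begin{document}

\title[Wronskians and Mahler functions]{Wronskians, skew-invariant curves, and the independence of Mahler functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ and $q$ be multiplicatively independent positive rational numbers. Medvedev, Nguyen, and Scanlon proved that transcendental Puiseux series satisfying $f(t^p)=P(f(t))$ and $g(t^q)=Q(g(t))$, for non-exceptional polynomials $P$ and $Q$, are algebraically independent over $\CC(t)$. We give a short, self-contained proof of this theorem, of its generalization to abstract difference fields, and of the underlying classification of skew-invariant curves. The tools are the Riemann--Hurwitz formula and a computation with Wronskians in a formal B\"ottcher coordinate. Neither Ritt's theory of decompositions nor model theory is used, and two hypotheses of the abstract theorem turn out to be unnecessary.
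\end{abstract}

\maketitle

\section{Introduction}

Functional equations relating $f(t^p)$ to $f(t)$ have been a source of transcendence theorems since the work of Mahler~\cite{Mahler}. Equations attached to multiplicatively independent exponents are expected to have unrelated solutions. Zannier~\cite{Za} and Adamczewski and Bell~\cite{AB} ruled out common transcendental solutions for classes of polynomial equations and for linear equations, respectively. Adamczewski, Dreyfus, Hardouin, and Wibmer~\cite{ADHW} obtained algebraic independence in the linear case, and Medvedev, Nguyen, and Scanlon~\cite{MNS} obtained it in the non-exceptional polynomial case. This paper gives elementary proofs of Theorems 1.1, 1.2, and 1.3 of~\cite{MNS}, which keep their numbers here.

All fields have characteristic zero. By a difference field we mean a field $K$ with an automorphism $\sigma$, and a superscript $\sigma$ denotes the action on coefficients. Let $C_d$ be the Chebyshev polynomial, normalized by $C_d(V+V^{-1})=V^d+V^{-d}$. A polynomial $P\in K[X]$ of degree $d\geq 2$ is \emph{non-exceptional} if no linear polynomial $\ell$, over any difference field extending $K$, satisfies $P\circ\ell=\ell^\sigma\circ E$ with $E\in\{X^d,C_d,-C_d\}$.\footnote{The field of definition of $\ell$ is left implicit in~\cite{MNS}, where the proofs treat every $\kappa X^d$ as exceptional. Extensions must be allowed. If $K=\CC(t)^{\alg}$, $\sigma(t)=t^2$, $\tau(t)=t^{3/2}$, and $P=tX^2$, then no such $\ell$ exists over $K$, yet the curve $y^2=x^3$ violates the conclusion of Theorem~\ref{thm:skew}.}
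For a positive rational $p\neq1$, a Puiseux series $f\in\CC((t))^{\alg}$ is \emph{$p$-Mahler of non-exceptional polynomial type} if $f(t^p)=P(f(t))$ for some $P\in\CC(t)^{\alg}[X]$ which is non-exceptional relative to $\sigma\colon t\mapsto t^p$.

\begin{thm}\label{thm:mahler}
Let $p,q\in\QQ_{>0}$ be multiplicatively independent, and let $f$ and $g$ be Puiseux series, each transcendental over $\CC(t)$.\footnote{Transcendence is tacit in~\cite{MNS}. It is needed to exclude, for instance, constant solutions.} If $f$ is $p$-Mahler and $g$ is $q$-Mahler, both of non-exceptional polynomial type, then $\CC(t,f,g)$ has transcendence degree two over $\CC(t)$.
\end{thm}

This is a special case of a statement about two commuting automorphisms.

\begin{thm}\label{thm:abstract}
Let $K\subseteq L$ be algebraically closed fields, and let $\sigma,\tau$ be commuting automorphisms of $L$ with $\sigma(K)=\tau(K)=K$. Assume that for all $j\geq1$ and $k\in\ZZ$ the fixed field of $\sigma^k\tau^j$ lies in $K$. Let $f\in L$ satisfy $\sigma(f)=P(f)$ with $P\in K[X]$ non-exceptional. Let $g_1,\dots,g_n\in L$ be such that, for each $i$, the elements $g_i,\tau(g_i),\tau^2(g_i),\dots$ are algebraically dependent over $K$. Then either $f\in K$ or $f$ is transcendental over $K(g_1,\dots,g_n)$.
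\end{thm}

In~\cite{MNS} these fixed fields are all assumed to equal one subfield of $K$. Two further hypotheses are imposed there, on equations of the forms $\rho(x)=cx$ and $\rho(\mu(a)/a)=(\mu(a)/a)^M$ with $\rho,\mu\in\langle\sigma,\tau\rangle$. We need neither of them.

The third theorem is geometric. A \emph{curve} is an absolutely irreducible closed curve $Y\subseteq\mathbb{A}^2_K$. It is \emph{skew-invariant} for a pair of polynomials $(P,Q)$ if $(x,y)\mapsto(P(x),Q(y))$ sends $Y$ into $Y^\sigma$. Put $P^{[0]}=X$ and $P^{[s]}=P^{\sigma^{s-1}}\circ\dots\circ P^\sigma\circ P$ for $s\geq1$. A \emph{skew-twist curve} for $(P,Q)$ is one with an equation
\[
y=\alpha^{\sigma^s}\circ P^{[s]}(x)\quad(s\geq0)
\qquad\text{or}\qquad
x=\beta^{\sigma^{-1}}\circ Q^{[-s-1]}(y)\quad(s<0),
\]
where $s\in\ZZ$ and $\alpha,\beta\in K[X]$ satisfy $P=\beta\circ\alpha$ and $Q=\alpha^{\sigma^{s+1}}\circ\beta^{\sigma^s}$.

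\begin{thm}\label{thm:skew}
Let $\sigma$ and $\tau$ be commuting automorphisms of a field $K$, and let $P\in K[X]$ be non-exceptional relative to $\sigma$. Apart from horizontal and vertical lines, the only skew-invariant curves for $(P,P^\tau)$ are skew-twist curves.
\end{thm}

The proof in~\cite{MNS} starts from the classification of Medvedev and Scanlon~\cite{MS}, which rests on Ritt's decomposition theorems~\cite{Ritt} and on the model theory of difference fields. It continues with a long case analysis of the ways in which the factors of $P$ can be rearranged. When $\sigma$ is trivial, other routes to the results of~\cite{MS} are known: see Pakovich~\cite{Pa17,Pa19} for curves, and Ghioca, Nguyen, and Ye~\cite{GNY} and Xie~\cite{Xie} for the reduction to curves. For general $\sigma$, the closest later work known to us is that of Nie and Zhao~\cite[Theorem~B]{NZ}, who classify commuting twisted rational maps by means of orbifolds. Their theorem includes rational functions, which we do not treat. In the present setting it applies to curves already known to be graphs.

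Our approach is to expand algebraically dependent solutions as Laurent series in one B\"ottcher coordinate. Non-exceptionality makes such a series deviate from the shape $u^n+Au^{-n}$ at a term $u^{-rn}$, and the integer $r$ is unchanged by $\sigma$ and $\tau$. The new ingredient is a gap principle, Lemma~\ref{lem:gap}: three such series with the same $r$ cannot have distinct but nearly equal degrees. The degrees of $\sigma$ and $\tau$ are therefore multiplicatively dependent, and the theorems follow quickly.

Several ingredients are borrowed. B\"ottcher coordinates are classical. They are linked to invariant curves in~\cite{Ng,Pa21}, and their formal version is applied to functional equations in~\cite{JZ}. Polynomial parametrizations of invariant curves appear in~\cite[Corollary~2.35]{MS} and~\cite{Pa17}. Counting the degree of a Wronskian is the device behind the Mason--Stothers theorem, and the differential equation of $C_d$ is a standard way to recognize it. From~\cite[Section~3]{MNS} we take the ideas of composing a curve with its $\tau$-transforms and of reducing first to two elements and then to a linear relation. No result of these papers is used in the proofs.

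Section~\ref{sec:curves} introduces B\"ottcher series in Subsection~\ref{sec:bottcher}, the common coordinate in Subsection~\ref{sec:param}, and the gap principle in Subsection~\ref{sec:gap}. Theorem~\ref{thm:skew} is proved in Subsection~\ref{sec:complete}. Section~\ref{sec:indep}, which does not depend on that last subsection, proves Theorems~\ref{thm:mahler} and~\ref{thm:abstract}.

\section{Skew-invariant curves}\label{sec:curves}

The \emph{degree} of a nonzero Laurent series in $K((u^{-1}))$ is the largest exponent occurring in it. Dots at the end of a series stand for terms of lower degree than those displayed. We use freely that an embedding $\sigma\colon F\to F$ with $F$ algebraic over $\sigma(F)$ extends to an automorphism of $F^{\alg}$.

\subsection{B\"ottcher series}\label{sec:bottcher}

\begin{lem}\label{lem:bottcher}
Let $(K,\sigma)$ be a difference field, and let $P\in K[X]$ have degree $d\geq2$ and leading coefficient $\kappa$.
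\begin{enumerate}
\item[(a)] There is a unique series $\psi_P=U+\sum_{i\geq0}a_iU^{-i}$ over $K$ such that
\[
P(\psi_P(U))=\psi_P^\sigma(\kappa U^d).
\]
\item[(b)] Suppose that $x\in K((u^{-1}))$ has leading term $cu^n$ with $n\geq1$, and that $P(x(u))=x^\sigma(bu^d)$ for some $b\in K^\times$. Then $\sigma(c)b^n=\kappa c^d$ and $x=\psi_P(cu^n)$.
\item[(c)] If $P$ is non-exceptional, then $a_i\neq0$ for some $i\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Compare coefficients of $U^{d-1-i}$ for $i\geq0$. On the left we find $d\kappa a_i$ plus a polynomial in $a_0,\dots,a_{i-1}$. On the right we find $\sigma(a_j)\kappa^{-j}$ if $i+1=d(j+1)$, in which case $j<i$, and zero if there is no such $j$. This determines the $a_i$ recursively.

(b) The first identity compares leading terms. It shows that $\tilde x=\psi_P(cu^n)$ also satisfies $P(\tilde x(u))=\tilde x^\sigma(bu^d)$. Suppose that $x-\tilde x$ is nonzero, of degree $k<n$. The quotient $(P(x)-P(\tilde x))/(x-\tilde x)$ has leading term $d\kappa(cu^n)^{d-1}$. Subtracting the two equations therefore gives $(d-1)n+k=dk$, which contradicts $k<n$.

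(c) Suppose that $\psi_P=U+a_0+a_1U^{-1}$. We conjugate by $\ell=bX+a_0$ for a suitable $b$. If $a_1=0$, adjoin a transcendental $b$ with $\sigma(b)=\kappa b^d$. Then (a) gives $P\circ\ell=\ell^\sigma\circ X^d$. If $a_1\neq0$, take $b\in K^{\alg}$ with $b^2=a_1$. Setting $U=bV$ in (a) gives
\[
P\circ\ell\,(V+V^{-1})=\kappa b^dV^d+\sigma(a_0)+\frac{\sigma(b)^2}{\kappa b^d}V^{-d}.
\]
The left side is invariant under $V\mapsto V^{-1}$. Hence $\kappa b^d=\pm\sigma(b)$, and $P\circ\ell=\ell^\sigma\circ(\pm C_d)$.
\end{proof}

\begin{Rk}\label{rk:unique}
Uniqueness in (a) has three consequences. The series $\psi_P$ does not change when $K$ is extended. If $\rho$ is an automorphism of $K$ commuting with $\sigma$, then $\psi_{P^\rho}=\psi_P^\rho$. Finally, $\psi_P$ is also the series attached to $P^\sigma\circ P$ over $(K,\sigma^2)$.
\end{Rk}

Until the end of Subsection~\ref{sec:gap}, $K\subseteq L$ are algebraically closed fields and $\sigma$ is an automorphism of $L$ with $\sigma(K)=K$.

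\begin{Def}
An element $x\in L\smallsetminus K$ is \emph{of polynomial type} over $K$ if $\sigma(x)=P(x)$ for some $P\in K[X]$ of degree at least two. As $x$ determines $P$, we write $\psi_x$ for $\psi_P$. The \emph{index} of $x$ is the least $r\geq2$ for which $U^{-r}$ occurs in $\psi_x$, or $\infty$ if there is none.
\end{Def}

The index is finite when $P$ is non-exceptional. If an automorphism $\rho$ of $L$ commutes with $\sigma$ and maps $K$ onto itself, then by Remark~\ref{rk:unique} the element $\rho(x)$ is of polynomial type with the same index as $x$.

\subsection{A common coordinate}\label{sec:param}

\begin{prop}\label{prop:param}
Let $x_1,\dots,x_s$ be of polynomial type over $K$, with $x_1$ of finite index. Suppose that $F=K(x_1,\dots,x_s)$ has transcendence degree one over $K$, and put $n_i=[F:K(x_i)]$. Then $F=K(z)$ for some $z$ with $x_1,\dots,x_s\in K[z]$, and there is a $K$-embedding $F\subseteq K((u^{-1}))$ under which $z$ has degree one and
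\[
x_i=\psi_{x_i}(c_iu^{n_i}),\qquad c_i\in K^\times,\quad c_1=1.
\]
Moreover $\gcd(n_1,\dots,n_s)=1$, and $\sigma$ acts on $F$ by $h(u)\mapsto h^\sigma(bu^d)$, where $b\in K^\times$ and $d$ is the degree of each of the polynomials $P_i$ with $\sigma(x_i)=P_i(x_i)$.
\end{prop}

\begin{proof}
The subfield $\sigma(F)\subseteq F$ is a function field over $K$ with the same genus $g$ as $F$. Since $[\sigma(F):K(\sigma x_i)]=n_i$ and $[F:K(\sigma x_i)]=n_i\deg P_i$, every $P_i$ has degree $d:=[F:\sigma(F)]$.

Let $S$ be the set of places of $F$ at which some $x_i$ has a pole. The isomorphism $\sigma\colon F\to\sigma(F)$ carries $S$ bijectively to the set $S'$ of places of $\sigma(F)$ at which some $\sigma(x_i)$ has a pole. As $\sigma(x_i)=P_i(x_i)$, the places of $F$ above $S'$ are exactly those in $S$. Their ramification indices thus sum to $d|S|$, and the Riemann--Hurwitz formula gives
\[
2g-2\geq d(2g-2)+(d-1)|S|.
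\]
Hence $1\leq|S|\leq2-2g$, so that $g=0$ and $|S|\leq2$.

Suppose that $|S|=2$. Write $F=K(z)$, where $S$ consists of the zero and the pole of $z$. Then $x_1\in K[z,z^{-1}]$. Replacing $z$ by $z^{-1}$ if necessary, we may assume that $x_1$ has degree $n\geq1$ in $z$ and contains no exponent below $-n$. The element $\sigma(z)$ generates $\sigma(F)$, and its zeros and poles in $F$ lie in $S$. So $\sigma(z)\in K^\times z^{\pm d}$ and $\sigma^2(z)\in K^\times z^{d^2}$. By Lemma~\ref{lem:bottcher}(b) for $\sigma^2$ and Remark~\ref{rk:unique}, $x_1=\psi_{x_1}(cz^n)$ for some $c\in K^\times$. This series contains the exponent $-rn<-n$, where $r$ is the index of $x_1$, a contradiction.

Thus $S$ is a single place. Write $F=K(z)$, where $z$ has its pole there. Then each $x_i$ is a polynomial in $z$ of degree $n_i$, and $\sigma(z)=R(z)$ for a polynomial $R$ of degree $d$, with leading coefficient $b$ say. Embed $F$ in $K((u^{-1}))$ by $z\mapsto\psi_R(u)$. By the equation defining $\psi_R$, the map $\sigma$ acts as stated, and Lemma~\ref{lem:bottcher}(b) gives the formula for $x_i$. Rescaling $u$, and changing $b$ accordingly, makes $c_1=1$. Finally, if $e$ divides every $n_i$, then $F\subseteq K((u^{-e}))$. Since $z$ has degree one, $e=1$.
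\end{proof}

For $x,y\in L\smallsetminus K$ algebraically dependent over $K$, put
\[
\deg_xy=\frac{[F:K(y)]}{[F:K(x)]}\in\QQ_{>0},
\]
where $F$ is any finite extension of $K(x,y)$. This is the usual degree when $y\in K[x]$. It satisfies $\deg_xw=\deg_xy\cdot\deg_yw$, and it is preserved by automorphisms of $L$ which map $K$ onto itself.

\begin{cor}\label{cor:coprime}
Let $x$ and $y$ be of polynomial type and finite index, and algebraically dependent over $K$. Then $[K(x,y):K(x)]$ and $[K(x,y):K(y)]$ are coprime. If $\deg_xy$ is an integer, then $y\in K[x]$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:param} to $x,y$. The degrees $n_1,n_2$ are coprime. If $n_2/n_1$ is an integer, then $n_1=1$, and so $K[z]=K[x]$.
\end{proof}

\subsection{The gap principle}\label{sec:gap}

The following lemma involves no automorphisms.

\begin{lem}\label{lem:gap}
Let $z\in K((u^{-1}))$ have degree one, and let $r\geq2$ and $0<n_1<n_2<n_3$ be integers. Suppose that $K[z]$ contains series
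\[
x_i=u^{n_i}+A_iu^{-n_i}+B_iu^{-rn_i}+\cdots\qquad(i=1,2,3)
\]
with $A_i\in K$ and $B_i\in K^\times$. Then $n_3>\frac32n_1$.
\end{lem}

\begin{proof}
Suppose not. For $i=1,2$ put $m_i=n_{i+1}-n_i$ and $e_i=(r-1)n_i$, so that
\begin{equation}\label{eq:small}
2m_1+2m_2\leq e_1<e_2.
\end{equation}
Let $\theta=u\,\frac{d}{du}$. Then $\theta z$ has degree one, and $\theta$ maps $K[z]$ onto $K[z]\,\theta z$. Every nonzero element of $K[z]\,\theta z$ or of $K[z](\theta z)^2$ has positive degree.

\smallskip
\emph{Step 1: two elements of small degree.} For $i=1,2$ consider the weighted Wronskian
\[
W_i=\frac{x_i\,\theta x_{i+1}}{n_{i+1}}-\frac{x_{i+1}\,\theta x_i}{n_i}\in K[z]\,\theta z.
\]
The monomials $u^j$ of $x_i$ and $u^k$ of $x_{i+1}$ contribute $(k/n_{i+1}-j/n_i)u^{j+k}$, times the product of their coefficients. The pairs $(j,k)=\pm(n_i,n_{i+1})$ contribute nothing. Among the pairs with $j\leq-rn_i$ or $k\leq-rn_{i+1}$, the largest value of $j+k$ is $m_i-e_i$, attained only at $(-rn_i,n_{i+1})$. Therefore
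\[
W_i=2A_iu^{m_i}-2A_{i+1}u^{-m_i}+(r+1)B_iu^{m_i-e_i}+\cdots,
\]
where $m_i-e_i<-m_i$ by~\eqref{eq:small}. In particular $W_i\neq0$. It then has positive degree, so $A_i\neq0$. Choose $y_i\in K[z]$ with $\theta y_i=m_iW_i/(2A_i)$ and with no term in $u^0$. Then
\[
y_i=u^{m_i}+A_i'u^{-m_i}+B_i'u^{m_i-e_i}+\cdots,\qquad A_i'\in K,\quad B_i'\in K^\times.
\]

\emph{Step 2: the Chebyshev equation.} The binomial $y=u^{m_i}+A_i'u^{-m_i}$ satisfies $(\theta y)^2=m_i^2(y^2-4A_i')$. For $y_i$, the leading error in this equation comes from the product of its first and third terms:
\[
(\theta y_i)^2-m_i^2(y_i^2-4A_i')=-2m_ie_iB_i'\,u^{2m_i-e_i}+\cdots.
\]
Hence the quotient
\[
R_i=\frac{(\theta y_i)^2}{m_i^2(y_i^2-4A_i')}
\]
satisfies $\deg(R_i-1)=-e_i$. As $e_1<e_2$, the difference $R_1-R_2$ is nonzero of degree $-e_1$. Thus
\[
(R_1-R_2)(y_1^2-4A_1')(y_2^2-4A_2')
\]
is a nonzero element of $K[z](\theta z)^2$ of degree $2m_1+2m_2-e_1$. This degree must be positive, contrary to~\eqref{eq:small}.
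\end{proof}

\begin{prop}\label{prop:dependent}
Let $x_0,x_1,x_2,\dots$ be of polynomial type over $K$, all of the same finite index and all algebraic over $K(x_0)$. Suppose that $\lambda=\deg_{x_j}x_{j+1}$ is independent of $j$, and let $d=\deg_{x_0}\sigma(x_0)$. Then there are $j\geq1$ and $k\in\ZZ$ with
\[
\deg_{x_0}\sigma^k(x_j)=d^k\lambda^j=1.
\]
\end{prop}

\begin{proof}
For all $j\geq0$ and $k\in\ZZ$, the element $\sigma^k(x_j)$ has the same index $r$ as $x_0$ and is algebraic over $K(x_0)$. Passing through $\sigma^k(x_0)$ shows that $\deg_{x_0}\sigma^k(x_j)=d^k\lambda^j$.

For each $j$ choose $k$ so that $1\leq d^k\lambda^j<d$. If the conclusion fails, these infinitely many numbers are distinct, so three of them satisfy $\mu_1<\mu_2<\mu_3\leq\frac32\mu_1$. Apply Proposition~\ref{prop:param} to the three corresponding elements $\sigma^k(x_j)$. Their degrees $n_i$ are proportional to the $\mu_i$. After removing their constant terms and dividing by their leading coefficients, we obtain three series in $K[z]$ which contradict Lemma~\ref{lem:gap}.
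\end{proof}

\subsection{Proof of Theorem~\ref{thm:skew}}\label{sec:complete}

\begin{proof}
Let $Y$ be skew-invariant for $(P,P^\tau)$ and neither horizontal nor vertical. It is defined by an absolutely irreducible polynomial $H$ over $K$, of degree $m\geq1$ in the first variable and $n\geq1$ in the second. Put $H_j=H^{\tau^j}$ and $P_j=P^{\tau^j}$. Because $\sigma$ and $\tau$ commute, the curve $H_j=0$ is skew-invariant for $(P_j,P_{j+1})$, and $\psi_{P_j}=\psi_P^{\tau^j}$. We have no further use for $\tau$, and we extend $\sigma$ alone to $\bar K=K^{\alg}$.

Let $x_0$ be transcendental over $\bar K$, and let $L=\bar K(x_0)^{\alg}$. Choose $x_1,x_2,\ldots\in L$ successively with $H_j(x_j,x_{j+1})=0$. None of them lies in $\bar K$. Put $F_j=\bar K(x_0,\dots,x_j)$. We show by induction that $[F_j:\bar K(x_j)]=m^j$ and that $\sigma$ extends to an embedding $F_j\to F_j$ with $\sigma(x_i)=P_i(x_i)$ for $i\leq j$.

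Both assertions are clear for $j=0$. Assume them for $j$. Then $n$ is prime to $m^j$: for $j\geq1$ this is Corollary~\ref{cor:coprime}, applied to $x_0,x_1$ and any extension of $\sigma$ to $L$. So the polynomial $H_j(x_j,T)$, which is irreducible of degree $n$ over $\bar K(x_j)$, stays irreducible over $F_j$. It follows that $[F_{j+1}:\bar K(x_j,x_{j+1})]=m^j$, whence $[F_{j+1}:\bar K(x_{j+1})]=m^{j+1}$. By skew-invariance, $P_{j+1}(x_{j+1})$ is a root of $H_j^\sigma(\sigma(x_j),T)$. Hence $\sigma$ extends to $F_{j+1}$ as required.

Now extend $\sigma$ from $\bigcup_jF_j$ to $L$. The $x_j$ have the same finite index, and $\deg_{x_j}x_{j+1}=m/n$. By Proposition~\ref{prop:dependent}, $m/n=d^\nu$ for some $\nu\in\QQ$, where $d=\deg P$. Put $s=\lfloor\nu\rfloor$, $x=x_0$, $y=x_1$, and $Q=P^\tau$. The numbers
\[
\deg_{\sigma^s(x)}y=d^{\nu-s}\qquad\text{and}\qquad\deg_y\sigma^{s+1}(x)=d^{s+1-\nu}
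\]
are rational and are algebraic integers, so they are integers. Corollary~\ref{cor:coprime} provides $\alpha,\beta\in\bar K[X]$ with
\begin{equation}\label{eq:twist}
y=\alpha^{\sigma^s}(\sigma^s(x)),\qquad\sigma^{s+1}(x)=\beta^{\sigma^s}(y).
\end{equation}
Comparison with $\sigma^{s+1}(x)=P^{\sigma^s}(\sigma^s(x))$ and $\sigma(y)=Q(y)$ gives
\begin{equation}\label{eq:factor}
P=\beta\circ\alpha,\qquad Q=\alpha^{\sigma^{s+1}}\circ\beta^{\sigma^s}.
\end{equation}
If $s\geq0$, the first equation in~\eqref{eq:twist} reads $y=\alpha^{\sigma^s}\circ P^{[s]}(x)$. If $s<0$, applying $\sigma^{-s-1}$ to the second gives $x=\beta^{\sigma^{-1}}\circ Q^{[-s-1]}(y)$. Since $(x,y)$ is a generic point of $Y$, we have found the equation of $Y$.

It remains to see that $\alpha,\beta\in K[X]$. If $A\in\bar K[X]$, if $B\in K[X]$ is nonconstant, and if $A\circ B\in K[X]$, then $A$ is Galois invariant and so lies in $K[X]$. The equation just found has coefficients in $K$ because $Y$ is defined over $K$. Hence one of $\alpha,\beta$ lies in $K[X]$, and by~\eqref{eq:factor} so does the other.
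\end{proof}

\section{Independence of solutions of non-exceptional type}\label{sec:indep}

\begin{conv}\label{conv}
In this section $(K,L,\sigma,\tau)$ is as in Theorem~\ref{thm:abstract}. In particular, an element of $L$ fixed by some $\sigma^k\tau^j$ with $j\geq1$ belongs to $K$.
\end{conv}

\begin{prop}\label{prop:puiseux}
If $p,q\in\QQ_{>0}$ are multiplicatively independent, then Convention~\ref{conv} holds for $K=\CC(t)^{\alg}$, $L=\CC((t))^{\alg}$, and the substitutions $\sigma\colon t\mapsto t^p$ and $\tau\colon t\mapsto t^q$.
\end{prop}

\begin{proof}
The substitutions are commuting automorphisms of $L$. They map $K$ onto itself because rational powers of $t$ lie in $K$. If a series is fixed by $\sigma^k\tau^j$ with $j\geq1$, then its set of exponents is stable under multiplication and division by $p^kq^j\neq1$. These exponents have bounded denominators, so the series is constant.
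\end{proof}

Both independence theorems come from the next statement.

\begin{thm}\label{thm:orbit}
If $f\in L\smallsetminus K$ is of polynomial type and finite index, then $f,\tau(f),\tau^2(f),\dots$ are algebraically independent over $K$.
\end{thm}

\begin{lem}
Theorems~\ref{thm:mahler} and~\ref{thm:abstract} follow from Theorem~\ref{thm:orbit}.
\end{lem}

\begin{proof}
In the setting of Theorem~\ref{thm:abstract}, for each $i$ some $\tau^N(g_i)$ is algebraic over $K(g_i,\dots,\tau^{N-1}(g_i))$. Applying $\tau$ repeatedly shows that the later transforms of $g_i$ are algebraic over the same field. So the field
\[
M=K(\tau^j(g_i):j\geq0,\ 1\leq i\leq n)^{\alg}
\]
has finite transcendence degree over $K$, and $\tau(M)\subseteq M$. If $f\notin K$, then $f$ has finite index by Lemma~\ref{lem:bottcher}(c), and Theorem~\ref{thm:orbit} shows that $f\notin M$. This proves Theorem~\ref{thm:abstract}. By Proposition~\ref{prop:puiseux}, Theorem~\ref{thm:mahler} follows on taking $n=1$ and $g_1=g$.
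\end{proof}

We first prove Theorem~\ref{thm:orbit} for two transforms.

\begin{lem}\label{lem:pair}
For $f$ as in Theorem~\ref{thm:orbit} and $N\geq1$, the elements $f$ and $\tau^N(f)$ are algebraically independent over $K$.
\end{lem}

\begin{proof}
Otherwise Proposition~\ref{prop:dependent} applies to $x_j=\tau^{Nj}(f)$. It gives an automorphism $\rho=\sigma^k\tau^{Nj}$ with $j\geq1$ and $\deg_f\rho(f)=1$. Apply Proposition~\ref{prop:param} to $f$ and $\rho(f)$. The degrees $n_1,n_2$ are equal and coprime, so
\[
f=\psi_f(u),\qquad\rho(f)=\psi_f^\rho(cu)
\]
for some $c\in K^\times$. Write $\psi_f=U+\sum_{i\geq0}a_iU^{-i}$ and put $h=f-a_0$. Then
\[
\rho(h)-ch=\sum_{i\geq1}\bigl(\rho(a_i)c^{-i}-ca_i\bigr)u^{-i}.
\]
This element of $K[z]$ involves only negative powers of $u$, so it vanishes. Thus $\rho(h)=ch$ and $\rho(a_r)=c^{r+1}a_r$, where $r$ is the index of $f$. Consequently $\rho$ fixes $h^{r+1}/a_r$, which therefore lies in $K$. This contradicts $f\notin K$.
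\end{proof}

The passage to several transforms is made in~\cite{MNS} by quoting~\cite[Proposition~2.21]{MS}. Two more applications of Proposition~\ref{prop:param} take its place.

\begin{lem}\label{lem:descent}
Let $K'$ be an algebraically closed field with $K\subseteq K'\subseteq L$ and $\sigma(K')=K'$. Let $x,y\in L\smallsetminus K'$ be of polynomial type and finite index over $K$. If $x$ and $y$ are algebraically dependent over $K'$, then they are algebraically dependent over $K$.
\end{lem}

\begin{proof}
Proposition~\ref{prop:param}, applied over $K'$, gives expansions
\[
x=\psi_x(u^n),\qquad y=\psi_y(cu^m),
\]
on which $\sigma$ acts by $h(u)\mapsto h^\sigma(bu^d)$. Here $b,c\in(K')^\times$, while $\psi_x$ and $\psi_y$ have coefficients in $K$. By Lemma~\ref{lem:bottcher}(b), $b^n\in K^\times$ and $\sigma(c)b^m\in K^\times c^d$. Hence $b\in K$, and
\begin{equation}\label{eq:monomial}
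\sigma(c)=\kappa c^d\quad\text{for some }\kappa\in K^\times.
\end{equation}

A relation $\sum h_{ij}x^iy^j=0$ of a given degree is a homogeneous linear system in the $h_{ij}$, with one equation for each power of $u$. Its coefficients lie in $K(c)$. Some such system has a nonzero solution over $K'$, and hence over $K(c)$. So $x$ and $y$ are algebraically dependent over $K(c)$.

Suppose that they are independent over $K$. Then $c\notin K$, and $K(c,x,y)$ has transcendence degree two over $K$. Since $c\in K'$ and $x\notin K'$, the elements $c$ and $x$ are also independent over $K$. Put $K''=K(x)^{\alg}$, so that $\sigma(K'')=K''$ and $y,c\notin K''$. By~\eqref{eq:monomial}, the three elements $y$, $c$, $c^{-1}$ are of polynomial type over $K''$. They generate a field of transcendence degree one over $K''$, and $y$ has finite index. Proposition~\ref{prop:param} now places both $c$ and $c^{-1}$ in a polynomial ring $K''[z]$. This forces $c\in K''$, a contradiction.
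\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Each $f_j=\tau^j(f)$ is of polynomial type and finite index. Suppose that $f_0,\dots,f_N$ are algebraically dependent over $K$, with $N\geq1$ minimal. Put $K'=K(f_1,\dots,f_{N-1})^{\alg}$. Since $\sigma(f_j)$ is a nonconstant polynomial in $f_j$ over $K$, we have $\sigma(K')=K'$. By minimality $f_0,\dots,f_{N-1}$ are independent over $K$, and so are their images $f_1,\dots,f_N$ under $\tau$. Thus $f_0$ and $f_N$ lie outside $K'$ and are dependent over $K'$. By Lemma~\ref{lem:descent} they are dependent over $K$, contrary to Lemma~\ref{lem:pair}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
{\sc B.~Adamczewski and J.~P. Bell}, {\em A problem about Mahler functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), 17 (2017), pp.~1301--1355.

\bibitem{ADHW}
{\sc B.~Adamczewski, T.~Dreyfus, C.~Hardouin, and M.~Wibmer}, {\em Algebraic independence and linear difference equations}, arXiv:2010.09266.

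\bibitem{GNY}
{\sc D.~Ghioca, K.~D. Nguyen, and H.~Ye}, {\em The dynamical Manin--Mumford conjecture and the dynamical Bogomolov conjecture for endomorphisms of $(\mathbb{P}^1)^n$}, arXiv:1705.04873.

\bibitem{JZ}
{\sc Z.~Jiang and M.~E. Zieve}, {\em Functional equations in polynomials}, arXiv:2008.09554.

\bibitem{Mahler}
{\sc K.~Mahler}, {\em Arithmetische Eigenschaften der L\"osungen einer Klasse von Funktionalgleichungen}, Math. Ann., 101 (1929), pp.~342--366.

\bibitem{MNS}
{\sc A.~Medvedev, K.~D. Nguyen, and T.~Scanlon}, {\em Skew-invariant curves and the algebraic independence of Mahler functions}, arXiv:2203.05083.

\bibitem{MS}
{\sc A.~Medvedev and T.~Scanlon}, {\em Invariant varieties for polynomial dynamical systems}, Ann. of Math. (2), 179 (2014), pp.~81--177.

\bibitem{Ng}
{\sc K.~D. Nguyen}, {\em Algebraic independence of local conjugacies and related questions in polynomial dynamics}, Proc. Amer. Math. Soc., 143 (2015), pp.~1491--1499.

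\bibitem{NZ}
{\sc H.~Nie and S.~Zhao}, {\em Commuting skew products and twisted rational maps}, arXiv:2612.06103.

\bibitem{Pa17}
{\sc F.~Pakovich}, {\em Polynomial semiconjugacies, decompositions of iterations, and invariant curves}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), 17 (2017), pp.~1417--1446.

\bibitem{Pa19}
{\sc F.~Pakovich}, {\em Invariant curves for endomorphisms of $\mathbb{P}^1\times\mathbb{P}^1$}, arXiv:1904.10952.

\bibitem{Pa21}
{\sc F.~Pakovich}, {\em On algebraic dependencies between Poincar\'e functions}, arXiv:2106.05770.

\bibitem{Ritt}
{\sc J.~F. Ritt}, {\em Prime and composite polynomials}, Trans. Amer. Math. Soc., 23 (1922), pp.~51--66.

\bibitem{Xie}
{\sc J.~Xie}, {\em The existence of Zariski dense orbits for endomorphisms of projective surfaces}, arXiv:1905.07021.

\bibitem{Za}
{\sc U.~Zannier}, {\em On a functional equation relating a Laurent series $f(x)$ to $f(x^m)$}, Aequationes Math., 55 (1998), pp.~15--43.

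\end{thebibliography}

\end{document}
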